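# The locus of singular sheaves in moduli spaces of one-dimensional sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iena and Leytem proved that, in the moduli space of plane sheaves with Hilbert polynomial $dm-1$, $d\ge4$, the sheaves that are not locally free on their support form a singular subvariety of codimension 2. We prove that this subvariety is irreducible and non-normal, and we determine its singular locus. These results hold for every Euler characteristic and, for stable sheaves, on all del Pezzo and K3 surfaces. On the plane we also determine the loci of sheaves that need $k$ generators at some point. Finally, we show that the sheaves with $r$ singular points form an irreducible family of codimension $2r$ for $r\le 4d-18$. This bound is sharp for every fine moduli space with $d\ge 8$.

## 1. Introduction

We work over $\mathbb C$. Let $S$ be a polarized del Pezzo or K3 surface and $L$ a very ample line bundle. Let $g$ be the arithmetic genus of the curves in $|L|$. Let $M$ be the moduli space of semistable one-dimensional sheaves with determinant $L$ and Euler characteristic $\chi$, and let $M^s$ be its stable locus.

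A pure one-dimensional sheaf $F$ has at each point $p$ a minimal resolution
$$0\to \mathcal O_{S,p}^k\xrightarrow{A}\mathcal O_{S,p}^k\to F_p\to0. \tag{1}$$
We call $k=\dim F\otimes\mathbb C(p)$ the *corank* of $F$ at $p$. The support of $F$ always means the curve $C_F=\{\det A=0\}$. The sheaf is locally free on $C_F$ at $p$ exactly when $k\le1$. Otherwise $p$ is a *singular point* of $F$.

The Fitting ideal $\operatorname{Fitt}_{k-1}F$ defines a subscheme $Z_k(F)\subset S$, supported where the corank is at least $k$. Put $Z(F)=Z_2(F)$.

Let $M_k\subset M$ be the reduced closed locus of points whose polystable representative has corank at least $k$ somewhere. Put $M^s_k=M_k\cap M^s$. Let $D_k\subset M^s\times S$ be defined by $\operatorname{Fitt}_{k-1}$ of the étale-local universal sheaves. The fibre of $D_k$ over $F$ is $Z_k(F)$. The variety called $M'$ in [IL] is $M_2$.

### Previous results

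Let $S=\mathbb P^2$ and $L=\mathcal O(d)$. For the fine moduli spaces, Iena showed that $M_2$ is smooth of codimension 2 when $d=3$ [I1], and connected, singular and of codimension 2 when $d=4$ [I2]. Iena and Leytem [IL] proved that $M_2$ is singular of codimension 2 for $d\ge4$ and $\chi=-1$. They also described its smooth points over an open subset of $M$. These are the strongest results on $M_2$ that I know of.

The codimension alone can now be obtained for other $\chi$ from [AIK] and Yuan's theorem on the fibres of the support map [Y]. I use both. For sheaves of positive rank, Bayer–Chen–Jiang [BCJ] and Zhao [Z] proved that the analogues of $D_k$ are irreducible and Cohen–Macaulay of the expected dimension. Their theorems do not cover rank zero.

### New results

The bundle $L$ is *4-jet ample* if $H^0(L)\to\bigoplus_i L\otimes\mathcal O/\mathfrak m_{p_i}^{a_i}$ is onto for all distinct points $p_i$ and all partitions $(a_i)$ of 5. A product of four very ample bundles has this property. On $\mathbb P^2$ it means $d\ge4$.

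**Theorem A.** *Let $S$ be a del Pezzo or K3 surface and let $L$ be 4-jet ample. For every polarization and every $\chi$:*

1. *$M_2^s$ is irreducible of codimension 2 in $M^s$.*
2. *A sheaf $F\in M_2^s$ is a smooth point of $M_2^s$ if and only if $Z(F)$ is a single reduced point.*
3. *$\operatorname{Sing}M_2^s$ has codimension 4 in $M^s$. Where $Z(F)$ consists of two reduced points, $M_2^s$ is a union of two transversal smooth branches. The variety $M_2^s$ is neither normal nor Cohen–Macaulay.*

**Theorem B.** *Let $S=\mathbb P^2$ and $d\ge4$, and let $\chi$ be arbitrary.*

1. *For $2\le k\le d-1$, the locus $M_k$ is irreducible of codimension $k^2-2$ in $M$. For $k\ge d$, the locus $M_k^s$ is empty.*
2. *For $2\le k\le d-1$, the scheme $D_k$ is a normal Gorenstein variety with rational singularities and singular locus $D_{k+1}$. It maps birationally onto $M^s_k$. A sheaf $F\in M_k^s$ is a smooth point of $M_k^s$ if and only if $Z_k(F)$ is a single reduced point.*
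3. *$\operatorname{Sing}M_2$ is irreducible of codimension 4 in $M$. It is the union of $\operatorname{Sing}M_2^s$ and $M\setminus M^s$.*

For $r\ge1$, let $M^{(r)}\subset M^s$ be the constructible set of sheaves whose singular points are finite in number and at least $r$. For $d\ge10$ put $\rho(d)=5d-27$, with the exception $\rho(12)=32$.

**Theorem C.** *Let $S=\mathbb P^2$ and $d\ge4$, and let $\chi$ be arbitrary. Then $M^{(r)}$ is nonempty if and only if $r\le g$. In this range:*

1. *If $d\le7$ or $r\le4d-18$, then $M^{(r)}$ is irreducible of codimension $2r$.*
2. *If $d\le9$ or $r<\rho(d)$, then $M^{(r)}$ has pure codimension $2r$.*
3. *Both bounds are sharp whenever $\gcd(d,\chi)=1$. For $d\ge8$ the set $M^{(4d-17)}$ is reducible. For $d\ge10$ the set $M^{(\rho(d))}$ has codimension less than $2\rho(d)$.*

The main theorem of [IL] is contained in the case $S=\mathbb P^2$, $\chi=-1$ of Theorem A.

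## 2. Preliminaries

From now on $L$ is 4-jet ample, and $N=\dim|L|+g$. A curve is *$r$-nodal* if it has exactly $r$ nodes and no other singularities. We use the following known facts.

**(F1)** $M^s$ is smooth of pure dimension $N$ [HL]. The fibres of the support map $M^s\to|L|$ have dimension at most $g$ [Y, Cor. 1.3]. On $\mathbb P^2$, the space $M$ is irreducible for all $d\ge1$ and all $\chi$ [LP].

**(F2)** Let $1\le r\le4$. Outside a subset of $|L|$ of codimension greater than $r$, every curve is either $r$-nodal or reduced with total $\delta$-invariant less than $r$. This is [KST, Prop. 2.1], since $L$ is 4-very ample. In particular, non-reduced curves have codimension at least 5.

**(F3)** The reduced plane curves of a given degree with total $\delta$-invariant $r$, if there are any, form a family of pure codimension $r$ in which the nodal curves are dense (Severi, Zariski; see [CH, §2]). For $0\le r\le g$, the integral $r$-nodal curves form a nonempty irreducible family [H].

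**(F4)** For $1\le k\le m$, the scheme of $m\times m$ matrices of corank at least $k$, defined by minors, is a normal Gorenstein variety of codimension $k^2$. It has rational singularities, and is singular exactly where the corank exceeds $k$. Every component of its preimage in a smooth variety has codimension at most $k^2$. If equality holds throughout, the preimage is Cohen–Macaulay. See [BV] and [W, Ch. 6].

**(F5)** Every finite subscheme of a reduced curve on a smooth surface deforms, inside the curve, to a subscheme of the smooth locus ([AIK], [BGS]).

### Sheaves with fixed support

The multiplicity of $C_F$ at a point is at least the corank of $F$ there. Hence $Z(F)$ is supported in $\operatorname{Sing}C_F$.

**Lemma 1.** *Let $p_1,\dots,p_s$ be distinct isolated singular points of a possibly non-reduced curve $C\in|L|$. The stable sheaves with support $C$ that are singular at every $p_i$ form a set of dimension at most $g-s$.*

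*Proof.* Let $V_j$ be the closed set of stable sheaves with support $C$ that are singular at $p_1,\dots,p_j$. Then $\dim V_0\le g$ by (F1). It suffices to show that each $F\in V_j$ lies in the closure of $V_{j-1}\setminus V_j$.

The stalk $F_{p_j}$ is a fractional ideal of $\mathcal O_{C,p_j}$, so it has finite colength in a principal fractional ideal. Enlarging this stalk gives a pure sheaf $G\supset F$ that is invertible near $p_j$. We have $F=\ker(G\to G|_\xi)$ for a finite subscheme $\xi\subset C$ supported at $p_j$.

By (F5), deform $\xi$ to subschemes $\xi_t$ of the smooth locus. The kernels of $G\to G|_{\xi_t}$ form a flat family with support $C$. Its general member is stable, is invertible at $p_j$, and agrees with $F$ at the other $p_i$. ∎

### Blowing up

The next lemma uses the device, taken from [I1] and [IL], of dividing a presentation matrix by the equation of an exceptional divisor.

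**Lemma 2.** *Let $\sigma$ be the blow-up of $S$ at distinct points $p_i$, with exceptional curves $E_i$. Put $\Lambda=|\sigma^*L-\sum k_iE_i|$.*

*(a) Let $\Gamma\in\Lambda$ be transversal to the $E_i$, and let $\mathcal L$ be a line bundle on $\Gamma$. Then $\sigma_*\mathcal L$ has corank $k_i$ at $p_i$ and at most 1 elsewhere. It is a flat limit of sheaves $\sigma_*\mathcal L_t$, where $\mathcal L_t$ is a line bundle on a general member of $\Lambda$.*

*(b) Let $F$ be a pure sheaf with these coranks, whose support lies in $|L|$ and has an ordinary $k_i$-fold point at each $p_i$. Then $F$ is of the form described in (a).*

*Proof.* (a) The map $\sigma|_\Gamma$ is finite. So the fibre of $\sigma_*\mathcal L$ at $p_i$ is $H^0(\mathcal L|_{\Gamma\cap E_i})$, of dimension $k_i$. Since $H^2(\mathcal O_\Gamma)=0$, the bundle $\mathcal L$ extends over an étale neighbourhood of $\Gamma$ in $\Lambda$. Finite direct image preserves flatness over the base and commutes with base change.

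(b) Near $E_i$, the pullback of the matrix in (1) gives a map $\mathcal O(E_i)^{k_i}\to\mathcal O^{k_i}$. Its determinant defines the strict transform $\Gamma$ of $C_F$, which is smooth near $E_i$. Its cokernel is therefore a line bundle on $\Gamma$ near $E_i$. These bundles glue with $F$ away from the $E_i$ to a line bundle $\mathcal L$. Finally, $\sigma_*\mathcal O(E_i)=\mathcal O$ and $R^1\sigma_*\mathcal O(E_i)=0$ give $\sigma_*\mathcal L=F$. ∎

Let $P_r\subset M^s$ be the set of sheaves $\nu_*\mathcal L$, where $\nu$ is the normalization of an integral $r$-nodal curve in $|L|$ and $\mathcal L$ is a line bundle of Euler characteristic $\chi$. For such a sheaf, $Z(F)$ is the reduced set of nodes. By Lemma 2(b), a stable sheaf on an $r$-nodal curve that is singular at all nodes lies in $P_r$; stability forces the normalization to be connected.

**Lemma 3.** *For $r=1,2$, the $r$-nodal curves in $|L|$ form an irreducible family of codimension $r$. The general curve singular at $r$ given distinct points is integral and $r$-nodal.*

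*Proof.* Being singular at the given points imposes $3r$ independent conditions. So the incidence variety of points and curves is irreducible of dimension $\dim|L|-r$.

Jet ampleness for the partitions $(3,2)$ and $(2,2,1)$ shows that $\sigma^*L-2\sum E_i$ is globally generated. The partitions $(5)$ and $(4,1)$ show the same for $\sigma^*L-4E_1$, so $L^2\ge16$. Hence $\sigma^*L-2\sum E_i$ is big. By Bertini's theorem, its general member is smooth, connected and transversal to the $E_i$. ∎

The set $P_r$ is parametrized by the relative Picard variety of the normalizations. Lemma 3 and (F3) therefore give
$$P_r\text{ is irreducible of dimension }N-2r \tag{2}$$
for $r=1,2$, and on $\mathbb P^2$ for all $r\le g$.

### First-order deformations

Put $\mathcal E=\mathcal Ext^1(F,F)$. The sheaf $\mathcal Hom(F,F)$ has one-dimensional support, and $\mathcal Ext^2(F,F)=0$. The local-to-global spectral sequence gives, for any line bundle $J$,
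$$\operatorname{Ext}^1(F,F)\twoheadrightarrow H^0(\mathcal E),\qquad \operatorname{Ext}^2(F,F\otimes J)=H^1(\mathcal E\otimes J). \tag{3}$$
In terms of (1),
$$\mathcal E_p=\operatorname{Mat}_k(\mathcal O_{S,p})/\{UA+AV\},\qquad \mathcal E\otimes\mathbb C(p)=\operatorname{Mat}_k(\mathbb C).$$

Consider a deformation of $F$ over a smooth pointed variety $(T,t_0)$ with surjective Kodaira–Spencer map. Near $(t_0,p)$ it is the cokernel of a matrix $\mathcal A(t,z)$ with $\mathcal A(t_0,\cdot)=A$. A tangent vector $w$ at $t_0$ maps to the class of $\partial_w\mathcal A$ in $\mathcal E_p$. By (3) we obtain the following, for distinct points $p_i$ with matrices $\mathcal A_i$.

**(∗)** *If $H^0(\mathcal E)\to\bigoplus_i\mathcal E\otimes\mathbb C(p_i)$ is onto, then the map $t\mapsto(\mathcal A_i(t,p_i))_i$ is smooth at $t_0$.*

The map in the next lemma is the one used by Fantechi, Göttsche and van Straten [FGS].

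**Lemma 4.** *Suppose that $Z=Z(F)$ is finite, and put $C=C_F$. There is a surjection $\tau:\mathcal E\to I_{Z/C}\otimes L$ whose kernel has finite length. If $Z$ consists of one or two reduced points, then $H^0(\mathcal E)\to\mathcal E\otimes\mathcal O_Z$ is onto.*

*Proof.* Send a local first-order deformation of $F$ to the induced deformation of its support, which is a local section of $L|_C$. In matrices this is $A'\mapsto\operatorname{tr}(\operatorname{adj}(A)A')$. The image is generated by the submaximal minors of $A$, and the map is an isomorphism where the corank is 1. This proves the first claim.

Let $\mathcal K=\ker\tau$. Since $H^1(\mathcal K)=0$, every section of $I_{Z/C}\otimes L$ lifts to $\mathcal E$. If $Z$ is one or two reduced points, these sections surject onto $I_{Z/C}\otimes L\otimes\mathcal O_Z$ by jet ampleness. Also $H^0(\mathcal K)$ surjects onto $\mathcal K\otimes\mathcal O_Z$. The second claim follows from right exactness of $\otimes\,\mathcal O_Z$. ∎

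### A criterion for smooth points

**Lemma 5.** *Let $\varphi:D\to W$ be a proper birational morphism of quasi-projective integral varieties. Suppose that the union of the positive-dimensional fibres has codimension at least 2 in $D$. Suppose also that $D$ is smooth along every fibre that is a single reduced point. Then $w\in W$ is a smooth point if and only if $\varphi^{-1}(w)$ is a single reduced point.*

*Proof.* If the fibre is a reduced point, then $\varphi$ is finite over a neighbourhood of $w$. By Nakayama's lemma it is a closed immersion over a smaller one. So it is an isomorphism there, and $w$ is smooth.

Conversely, let $w$ be smooth. If $\varphi^{-1}$ were not regular at $w$, then $\varphi$ would contract a divisor, by van der Waerden's purity theorem [S, Ch. II, §4.4]. This is excluded. ∎

## 3. Proof of Theorem A

Let $\varphi:D_2\to M_2^s$ be the projection.

**(1)** By (F4), every component of $D_2$ has dimension at least $N-2$. The fibres of $\varphi$ have dimension at most 1, and are finite when the support is reduced.

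By (F1) and (F2), the part of $D_2$ over non-reduced curves has dimension at most $(N-5)+1=N-4$. By (F2) and Lemma 3, the reduced singular curves other than the integral 1-nodal ones have codimension at least 2. By Lemma 1, the part of $D_2$ over them has dimension at most $N-3$.

The rest of $D_2$ maps bijectively to $P_1$. By (2), both $D_2$ and $M_2^s$ are irreducible of dimension $N-2$.

**(2)** Suppose that $Z(F)$ is the reduced point $p$. The corank at $p$ is 2, since otherwise $\operatorname{Fitt}_1F\subset\mathfrak m_p^2$. Near $(F,p)$, the scheme $D_2$ is cut out by the four entries of $\mathcal A$. It is smooth there by Lemma 4 and (∗).

This applies over $P_1$, so $D_2$ is generically reduced. It is Cohen–Macaulay by (F4), hence integral, and $\varphi$ is birational. The positive-dimensional fibres lie over non-reduced curves, so their union has dimension at most $N-4$. Lemma 5 now gives (2).

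**(3)** Suppose that $F$ has corank 2 at $p$ and that $Z(F)$ is not the reduced point $p$ near $p$. In suitable local coordinates, all entries of $A$ lie in $(y,x^2)$. Then $\det A\in(y^2,yx^2,x^4)$, so $p$ is neither a node nor an ordinary cusp. By (2), no point of $\operatorname{Sing}M_2^s$ lies over a reduced curve with $\delta\le1$.

Over the integral 2-nodal curves, $\operatorname{Sing}M_2^s$ equals $P_2$, of dimension $N-4$. The remaining reduced curves have codimension at least 3, and contribute dimension at most $N-4$ by Lemma 1. The non-reduced curves contribute at most $N-5$. So the codimension is 4.

Now let $Z(F)=\{p_1,p_2\}$ be reduced. By Lemma 4 and (∗), the map
$$T_FM^s\to\operatorname{Mat}_2(\mathbb C)^{\oplus2},\qquad w\mapsto(\partial_w\mathcal A_1(p_1),\partial_w\mathcal A_2(p_2))$$
is onto. Thus $D_2$ is smooth at both points $(F,p_i)$, and $\varphi$ is an immersion there because its fibre is reduced. So $M_2^s$ has two smooth branches at $F$.

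The tangent space of the $i$-th branch is given by the condition $\partial_w\mathcal A_i(p_i)\in dA_i(T_{p_i}S)$. The displayed surjection shows that the branches are transversal. Such sheaves exist, namely those in $P_2$, so $M_2^s$ is not normal. It is regular in codimension 1, so by Serre's criterion it is not Cohen–Macaulay. ∎

## 4. Proof of Theorem B

From now on $S=\mathbb P^2$. Put $\ell_m=m(m+3)/2$. For $1\le e\le d/2$, the curves of the form $2Y+B$ with $\deg Y=e$ have codimension
$$c_e=\ell_d-\ell_e-\ell_{d-2e}=\tfrac12e(4d-5e+3).$$
We have $c_1=2d-1\ge7$, and $c_e\ge\frac32e(e+1)\ge9$ for $e\ge2$. So non-reduced curves have codimension at least 7.

**Lemma 6.** *The sheaves in $M^{(r)}\setminus P_r$ with reduced support form a set of dimension less than $N-2r$.*

*Proof.* Their supports have $\delta\ge r$ and are not $r$-nodal. Such curves have codimension greater than $r$ by (F3). Apply Lemma 1. ∎

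**Lemma 7.** *Let $F$ be semistable, and let $\xi$ be a finite subscheme such that $I_\xi(2)$ is globally generated. Then $H^0(\mathcal E)\to H^0(\mathcal E\otimes\mathcal O_\xi)$ is onto. This applies if $\xi$ has length at most 2, and if $I_\xi=\mathfrak m_p^2$.*

*Proof.* By (3), Serre duality and semistability,
$$H^1(\mathcal E(-2))=\operatorname{Hom}(F,F(-1))^*=0.$$
The sheaf $I_\xi\mathcal E$ is a quotient of a sum of copies of $\mathcal E(-2)$, which has one-dimensional support. Hence $H^1(I_\xi\mathcal E)=0$. ∎

### Parts (1) and (2)

Write $M=R/\!/\mathrm{PGL}_n$, where $R$ is the usual open subset of a Quot scheme. The scheme $R$ is smooth because $\operatorname{Ext}^2(F,F)=0$ for semistable $F$. Its Kodaira–Spencer maps are surjective, and over $M^s$ it is a principal bundle [HL, Ch. 4].

Let $\mathcal D_k\subset R\times\mathbb P^2$ be defined by $\operatorname{Fitt}_{k-1}$ of the universal sheaf. Let $R_k(p)$ be its fibre over $p$. By Lemma 7 and (∗), both are locally preimages of the determinantal variety of (F4) under smooth maps. So both have pure codimension $k^2$, if nonempty, and they have the singularities listed in (F4). In the same way, $R_k(p)\cap R_j(q)$ is empty or of codimension $k^2+j^2$ when $p\ne q$.

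Fix $p$ and $k\ge2$. We claim that the general sheaf in any component of $R_k(p)$ satisfies the hypotheses of Lemma 2(b).

Its corank at $p$ is exactly $k$, since $R_{k+1}(p)$ has larger codimension. It has no other singular point, since $R_k(p)\cap R_2(q)$ has codimension 4 in $R_k(p)$ and $q$ moves in a surface.

It remains to examine the support at $p$. Take $t_0\in R_k(p)$ of corank exactly $k$. Near $t_0$, the scheme $R_k(p)$ is the smooth variety $W=\{t:\mathcal A(t,p)=0\}$. For $t\in W$, let $\lambda(t)\in\operatorname{Mat}_k(\mathfrak m_p/\mathfrak m_p^2)$ be the linear part of $\mathcal A(t,\cdot)$.

Let $A'$ be any matrix of linear forms. Lemma 7 for $\mathfrak m_p^2$ gives $w\in T_{t_0}R$ and constant matrices $U,V$ with
$$\partial_w\mathcal A\equiv A'+UA+AV\pmod{\mathfrak m_p^2}.$$
The right side vanishes at $p$, so $w$ is tangent to $W$. Consequently the map
$$\mathrm{GL}_k\times\mathrm{GL}_k\times W\to\operatorname{Mat}_k(\mathfrak m_p/\mathfrak m_p^2),\qquad(a,b,t)\mapsto a\lambda(t)b$$
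is a submersion at $(1,1,t_0)$. For general $t$, the form $\det\lambda(t)$ therefore has $k$ distinct linear factors. So $p$ is an ordinary $k$-fold point of the support, which proves the claim.

The system $\Lambda=|\sigma^*\mathcal O(d)-kE|$ is empty for $k>d$ and base-point-free for $k\le d$. Let $Q\subset R_k(p)$ be the set of points whose sheaf is $\sigma_*\mathcal L$, where $\mathcal L$ is a line bundle on a smooth $\Gamma\in\Lambda$ transversal to $E$. Semistability is open, and families of semistable sheaves lift locally to $R$. So the claim and Lemma 2 show that $Q$ is dense in $R_k(p)$.

If $k>d$, then $Q$ is empty. If $k=d$, then $\Gamma$ is a disjoint union of $d$ lines, and the sheaves in $Q$ are decomposable. Since stability is open, $M_k^s$ is empty in both cases.

If $k<d$, then $\Lambda$ is big, so $\Gamma$ is connected and every $\sigma_*\mathcal L$ is stable. The pairs $(\Gamma,\mathcal L)$ with $\chi(\mathcal L)=\chi$ form a nonempty irreducible family. Hence $Q$ and $R_k(p)$ are nonempty and irreducible. Since $\mathrm{SL}_3$ acts transitively on $\mathbb P^2$, the scheme $\mathcal D_k$ is irreducible too.

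The general sheaf in $\mathcal D_k$ is stable and has only one singular point. So $\mathcal D_k$ maps birationally onto a closed invariant subvariety of $R$ of codimension $k^2-2$. The image of this subvariety in $M$ is $M_k$, because the closed orbits correspond to polystable sheaves. This proves (1). The assertions about $D_k$ in (2) follow by descent along the principal bundle.

For the smoothness criterion we check the hypotheses of Lemma 5. The triples $(F,p,q)$ with $F$ stable, $p\neq q$ and $p,q\in Z_k(F)$ form a set of dimension at most
$$N+4-2k^2=\dim D_k-(k^2-2).$$
So the union of the positive-dimensional fibres of $D_k\to M^s_k$ has codimension at least 2. If $Z_k(F)$ is the reduced point $p$, the corank at $p$ is exactly $k$, since otherwise $\operatorname{Fitt}_{k-1}F\subset\mathfrak m_p^2$. Then $D_k$ is smooth at $(F,p)$. Lemma 5 completes the proof of (2).

### Part (3)

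Let $\Sigma$ be the closure of $P_2$ in $M$. It is irreducible of codimension 4, and it lies in $\operatorname{Sing}M_2$ by Theorem A. It suffices to show that $\Sigma$ contains $\operatorname{Sing}M_2^s$ and $M\setminus M^s$. By Theorem A(2), the following four cases cover these sets.

*(i) $F$ is stable and has two distinct singular points.* Consider the set of triples $(F,p,q)$ with $p\ne q$ in $Z(F)$. By (F4), each of its components has dimension at least $N-4$. The part over non-reduced curves has dimension at most $(N-7)+2$. By Lemma 6, the general point of every component lies over $P_2$. Thus $F\in\Sigma$.

*(ii) $F$ is stable, has corank 2 at $p$, and $Z(F)$ contains a length 2 scheme $\xi$ supported at $p$.* Then $A|_\xi=0$, so $\mathcal E\otimes\mathcal O_\xi=\operatorname{Mat}_2(\mathcal O_\xi)$. Let $t_0\in R$ represent $F$. Near $(t_0,\xi)\in R\times\operatorname{Hilb}^2(\mathbb P^2)$, the condition $\mathcal A(t,\cdot)|_\eta=0$ on $(t,\eta)$ consists of eight equations. By Lemma 7, their differentials in the $t$-direction are independent. Their zero locus is therefore smooth over $\operatorname{Hilb}^2(\mathbb P^2)$. Moving $\xi$ to two distinct points shows that $F$ is a limit of sheaves as in (i).

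*(iii) $F\in M_3^s$.* By the proof of (1), we may assume $F=\nu_*\mathcal L$, where $\nu$ normalizes an integral curve $C$ whose only singularity is an ordinary triple point. By (F3), $C$ is the limit of a family of 3-nodal curves over a smooth curve. This family has constant $\delta$, so it admits a simultaneous normalization by Teissier's theorem [T]. After an étale base change, $\mathcal L$ extends to the normalized family. Hence $F\in\overline{P_3}$, and $\overline{P_3}\subset\Sigma$ by (i).

*(iv) The point is $[F_1\oplus F_2]$, with $F_1,F_2$ nonzero and semistable of the same slope.* The moduli spaces of the summands are irreducible. So we may assume that the $F_i$ are line bundles on smooth curves $C_i$ that meet transversally. There are at least $d-1\ge3$ intersection points.

Blow up two of them, and let $\Delta$ be the sum of the others. On the strict transform of $C_1+C_2$, take a line bundle $\mathcal L$ with restrictions $F_1(\Delta)$ and $F_2$. There is an exact sequence
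$$0\to F_1\to\sigma_*\mathcal L\to F_2\to0,$$
so $\sigma_*\mathcal L$ is semistable and represents the given point. By Lemmas 2(a) and 3, it is a limit of members of $P_2$. ∎

## 5. Proof of Theorem C

Put $\mu=\chi/d$. Suppose $Z(F)$ is finite. For a subcurve $Y\le C_F$, let $F_Y$ be $F|_Y$ modulo its zero-dimensional torsion. It has support $Y$. Since $F$ is generically invertible on $C_F$, every pure one-dimensional quotient of $F$ has this form.

### Nonemptiness

For $r\le g$, the set $M^{(r)}$ contains $P_r\neq\emptyset$.

Conversely, let $F$ be stable with $Z=Z(F)$ finite, and put $C=C_F$. By Lemma 4, (3) and Serre duality,
$$h^1(I_{Z/C}\otimes\omega_C)=h^1(\mathcal E(-3))=\dim\operatorname{Hom}(F,F)=1=h^1(\omega_C).$$
Hence $H^0(\omega_C)\to H^0(\omega_C|_Z)$ is onto, and $Z$ has length at most $g$.

### Singular points on multiple components

**Lemma 8.** *Let $F$ be stable with $Z(F)$ finite. Let $Y$ be a curve of degree $e\ge1$ with $2Y\le C_F$. Then $F$ has at most $e(d-e)-1$ singular points on $Y$.*

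*Proof.* Write $C_F=Y+Y'$, and let $u,v$ be equations of $Y,Y'$. Let $K=\ker(F\to F_{Y'})$, a sheaf of degree $e$. The image $vF$ of multiplication by $v$ is pure and killed by $u$. Outside $Z(F)$ it agrees with $F_Y(e-d)$, so $vF\cong F_Y(e-d)$.

The quotient $\mathcal T=K/vF$ is the zero-dimensional torsion of $F/vF$. Thus
$$\chi(K)=\chi(F_Y)-e(d-e)+\operatorname{length}\mathcal T.$$
Stability gives $\chi(K)<e\mu<\chi(F_Y)$. So $\operatorname{length}\mathcal T\le e(d-e)-1$.

It remains to show that $\mathcal T_p\ne0$ at every singular point $p\in Y$ of $F$. Both $u$ and $v$ vanish at $p$, because $Y\le Y'$. The module $(F/vF)_p$ is presented by the matrix $(A\mid vI_k)$, with $k\ge2$. Each maximal minor of this matrix is of one of three kinds:

- $\det A$, which is $uv$ up to a unit;
- $\pm v$ times a $(k-1)$-minor of $A$;
- a multiple of $v^2$.

All of these lie in $v\mathfrak m_p$. If $\mathcal T_p$ were zero, then $(F/vF)_p$ would equal $(F_{Y'})_p$, whose Fitting ideal is $(v)$. This is a contradiction. ∎

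### Parts (1) and (2)

Consider the tuples $(F,p_1,\dots,p_r)$ with $F$ stable, $Z(F)$ finite, and the $p_i$ distinct points of $Z(F)$. By (F4), every component of this locally closed subset of $M^s\times(\mathbb P^2)^r$ has dimension at least $N+2r-4r$. It maps onto $M^{(r)}$ with finite fibres. So every component of $M^{(r)}$ has codimension at most $2r$.

By (2) and Lemma 6, only the sheaves in $M^{(r)}$ with non-reduced support remain to be considered. We must show that their codimension is greater than $2r$ for part (1), and at least $2r$ for part (2).

For such a sheaf $F$, let $Y$ be the reduced union of the multiple components of $C_F$, and let $B$ be the union of the other components. Let $e$ and $m$ be their degrees. Then $C_F=2Y+Y_1+B$ with $\deg Y_1=d-2e-m$. Let $F$ have $r_1$ singular points on $Y$ and $r_2$ off $Y$, so that $r_1+r_2\ge r$.

Fix $e,m,r_1,r_2$. The reduced curve $B$ has at least $r_2$ singular points. By (F3), the curve $C_F$ moves in a family of dimension at most
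$$\ell_e+\ell_{d-2e-m}+\ell_m-r_2\le\ell_d-c_e-r_2.$$
For each such curve, the sheaves in question have dimension at most $g-r_2$, by Lemma 1. This stratum therefore has
$$\operatorname{codim}\ \ge\ c_e+2r_2. \tag{4}$$
By Lemma 8,
$$c_e-2r_1\ge c_e-2e(d-e)+2=\tfrac12(4-e)(e+1).$$
So (4) gives codimension greater than $2r$ if $e\le3$, and at least $2r$ if $e=4$. Since $2e\le d$, this proves (1) for $d\le7$ and (2) for $d\le9$.

For larger $e$ we use
$$c_4=8d-34,\qquad c_5=10d-55,\qquad c_e-c_j=\tfrac12(e-j)(4d-5e-5j+3).$$

For $4\le e\le d/2$ we get $c_e\ge c_4$, except for $(d,e)=(10,5)$, where $c_e=c_4-1$. Thus $c_e\ge8d-35>2r$ whenever $r\le4d-18$. This proves (1).

For $5\le e\le d/2$ we get $c_e\ge c_5$, with two exceptions. For $(d,e)=(14,7)$ we have $c_e=c_5-1$, and for $(d,e)=(12,6)$ we have $c_e=63$. In every case $c_e\ge2\rho(d)-2$. This proves (2).

### Part (3)

For $d=2e$, the sheaves in the following construction are generalized line bundles on a ribbon, whose moduli were studied by Chen and Kass [CK].

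**Proposition 9.** *Let $1\le e\le d/2$, and suppose that $d\nmid e\chi$. There is a family of stable sheaves with non-reduced support and exactly $b=e(d-e)-1$ singular points whose codimension in $M^s$ is at most $c_e$.*

*Proof.* Let $Y$ and $B$ be smooth transversal curves of degrees $e$ and $d-2e$, where $B$ is empty if $d=2e$. Put
$$C=2Y+B,\qquad n=e(d-2e),\qquad a=\lceil e\mu\rceil,\qquad\alpha=a-e\mu.$$
Then $0<\alpha<1$ and $b=e^2+n-1$.

The restriction map $\operatorname{Pic}C\to\operatorname{Pic}C_{\rm red}$ is onto. So there are line bundles $\mathcal L$ on $C$ with
$$\chi(\mathcal L|_Y)=a+b,\qquad\chi(\mathcal L|_B)=\chi-2a+n+1.$$
If $B$ is empty, then $\chi$ is odd and the second number is 0, as required. These line bundles form a family of dimension $h^1(\mathcal O_C)=g$.

Let $\xi\subset Y\setminus B$ be a reduced set of $b$ points, and put $F=I_{\xi/C}\otimes\mathcal L$. This sheaf is pure with support $C$. Its singular set is $\xi$, because the maximal ideal of a singular point of $C$ is not principal.

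We compute Euler characteristics with the formula
$$\chi(\mathcal L|_{C_1+C_2})=\chi(\mathcal L|_{C_1})+\chi(\mathcal L|_{C_2})-C_1\cdot C_2.$$
It gives $\chi(F)=\chi$. For a subcurve $C'$, the quotient $F_{C'}$ is the kernel of $\mathcal L|_{C'}\to\mathcal L|_{\xi\cap C'}$. We obtain:

| $C'$ | $Y$ | $2Y$ | $B$ | $Y+B$ |
|---|---|---|---|---|
| $\chi(F_{C'})-\mu\deg C'$ | $\alpha$ | $2\alpha+n-1$ | $n+1-2\alpha$ | $1-\alpha$ |

If $B$ is nonempty, these are all the proper subcurves, and all entries are positive because $n\ge1$. If $B$ is empty, the only proper subcurve is $Y$. So $F$ is stable.

The sheaf $F$ determines $C$ and $\xi$. The bundle $\mathcal L$ is an extension of $\mathcal O_\xi$ by $F$ that is non-split at every point of $\xi$. By (1), $\dim\operatorname{Ext}^1(\mathcal O_p,F)=2$ for $p\in\xi$. So the bundles $\mathcal L$ giving a fixed $F$ are parametrized by a subset of $(\mathbb P^1)^b$. The sheaves $F$ therefore fill a set of dimension at least
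$$(\ell_e+\ell_{d-2e})+b+(g-b)=N-c_e.\qquad∎$$

Now assume $\gcd(d,\chi)=1$. Then Proposition 9 applies to every $1\le e\le d/2$.

Let $d\ge8$, and take $e=4$. Then $b=4d-17$ and $c_4=2b$. In particular $M^{(b)}$ is nonempty, so $b\le g$. By (2) and Lemma 6, the sheaves with reduced support form a nonempty open subset of $M^{(b)}$ of dimension $N-2b$. By Proposition 9, its complement has dimension at least $N-2b$. Hence $M^{(4d-17)}$ is reducible.

For $d\ge10$ with $d\ne12$, take $e=5$. Then $b=5d-26\ge\rho(d)$ and $c_5=2\rho(d)-1$. For $d=12$, take $e=6$. Then $b=35\ge\rho(12)$ and $c_6=63=2\rho(12)-1$. In both cases $M^{(\rho(d))}$ has codimension less than $2\rho(d)$. ∎

## References

[AIK] A. Altman, A. Iarrobino, S. Kleiman, *Irreducibility of the compactified Jacobian*, in Real and Complex Singularities (Oslo 1976), 1–12.

[BCJ] A. Bayer, H. Chen, Q. Jiang, *Brill–Noether theory of Hilbert schemes of points on surfaces*, Int. Math. Res. Not. (2024).

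[BGS] J. Briançon, M. Granger, J.-P. Speder, *Sur le schéma de Hilbert d'une courbe plane*, Ann. Sci. École Norm. Sup. 14 (1981).

[BV] W. Bruns, U. Vetter, *Determinantal Rings*, Lecture Notes in Math. 1327.

[CH] L. Caporaso, J. Harris, *Counting plane curves of any genus*, Invent. Math. 131 (1998).

[CK] D. Chen, J. L. Kass, *Moduli of generalized line bundles on a ribbon*, J. Pure Appl. Algebra 220 (2016).

[FGS] B. Fantechi, L. Göttsche, D. van Straten, *Euler number of the compactified Jacobian and multiplicity of rational curves*, J. Algebraic Geom. 8 (1999).

[H] J. Harris, *On the Severi problem*, Invent. Math. 84 (1986).

[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge, 2010.

[I1] O. Iena, *Universal plane curve and moduli spaces of 1-dimensional coherent sheaves*, arXiv:1103.1485.

[I2] O. Iena, *On the singular 1-dimensional planar sheaves supported on quartics*, Rend. Istit. Mat. Univ. Trieste 48 (2016), 565–586.

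[IL] O. Iena, A. Leytem, *On the singular sheaves in the fine Simpson moduli spaces of 1-dimensional sheaves*, Canad. Math. Bull. 60 (2017); arXiv:1511.01847.

[KST] M. Kool, V. Shende, R. P. Thomas, *A short proof of the Göttsche conjecture*, Geom. Topol. 15 (2011); arXiv:1010.3211.

[LP] J. Le Potier, *Faisceaux semi-stables de dimension 1 sur le plan projectif*, Rev. Roumaine Math. Pures Appl. 38 (1993).

[S] I. R. Shafarevich, *Basic Algebraic Geometry 1*, Springer.

[T] B. Teissier, *Résolution simultanée I: Familles de courbes*, in Lecture Notes in Math. 777.

[W] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge, 2003.

[Y] Y. Yuan, *Sheaves on non-reduced curves in a projective surface*, Sci. China Math. 66 (2023); arXiv:2111.10071.

[Z] Y. Zhao, *The degeneracy loci for smooth moduli of sheaves*, arXiv:2408.14021.
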